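\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\e}{\epsilon}
\newcommand{\Ai}{\mathrm{Ai}}
\begin{document}

\begin{center}
{\LARGE\bf Stationary and runaway phases in Brans--Dicke\\[2mm]
stochastic inflationary cosmology}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In Brans--Dicke inflation the volume-weighted distribution of the scalar fields tends to run away towards an infinite Planck mass. Garc\'{\i}a-Bellido and Linde argued that a curvature coupling $\xi<0$ of a massive inflaton stops this motion, but that any self-coupling $\lambda>0$ restores it. We study the full two-field diffusion equation of their model. In synchronous time we prove that the distribution runs away even for $\lambda=0$. When time and volume are measured in local Planck units, as in the Einstein frame, stationary solutions do exist and they survive the self-coupling. At large Brans--Dicke parameter $\omega$ we find the exact phase boundaries: the distribution runs away for
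$16\pi|\xi|<\sqrt\lambda<16\pi|\xi|+8\pi\sqrt{|\xi|/\omega}$,
and it is stationary on both sides of this window. For $\xi=0$ the self-coupling itself removes the runaway. The stationary distribution concentrates where the slow-roll parameter on the Planck boundary is smallest, and we compute its growth rate.
\end{abstract}

\section{Introduction}

A self-reproducing inflationary universe contains domains with all possible values of its light scalar fields. The stochastic approach describes them by a distribution $P_p$, the physical volume occupied by given values of the fields at a given time. In the Einstein theory the normalized distribution usually becomes stationary, because its motion towards higher energy stops at the Planck density \cite{LLM}.

In the Brans--Dicke theory the Planck mass is itself a fluctuating field \cite{Ext}. The Planck boundary is then an unbounded curve, and $P_p$ can slide along it to infinity \cite{GBLL,JGB}. These runaway solutions leave no typical value of the gravitational constant.

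Most remedies make the available range of a field finite. This can be done with a steep wall in the potential \cite{GBLL}, with radiative corrections \cite{GBL}, with an upper bound on the Planck mass \cite{GBW}, or with a potential that grows faster than $\sigma^4$ \cite{Sus}. Garc\'{\i}a-Bellido and Linde \cite{GBL} also proposed a mechanism which needs no such restriction. They coupled a massive inflaton $\sigma$ to curvature, found that the region where quantum jumps exceed the classical drift is bounded, and concluded that $P_p$ is stationary. They also found that an arbitrarily small term $\lambda\sigma^4$ brings the runaway back. Their arguments were qualitative, and to our knowledge the two-dimensional diffusion problem for this model has not been settled since.

Here we obtain two results for that problem. The first is that the massive model is not stationary in synchronous time. The second, which is our main result, concerns time measured in units of the local Planck time. With this clock the curvature coupling does produce a stationary distribution, and a small self-coupling does not destroy it. At large $\omega$ we determine the behavior for all $\lambda\ge0$ and $\xi\le0$, apart from the two phase boundaries themselves. The phase diagram is the same for a whole family of such clocks and for all the usual factor orderings.

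Some of our tools are well known. Lemma~\ref{crit} is a version of the Lyapunov criteria for positive semigroups \cite{CV,BCGM} and of the method of positive supersolutions \cite{Pinsky}. For one field, localization of $P_p$ at a boundary, with an Airy profile, was studied in detail in Ref.~\cite{SOL}; see also the WKB solution in Ref.~\cite{GBW}. Selection of a boundary point by a local one-dimensional problem is familiar in semiclassical spectral theory, see e.g.\ Ref.~\cite{Kachmar}. The additional difficulty here is that a finite point must compete with the end of the boundary at infinity.

In Section~\ref{s2} we write down the diffusion equation and give criteria for stationarity and runaway. Section~\ref{s3} treats synchronous time. In Section~\ref{s4} we derive the phase diagram for time in Planck units, and in Section~\ref{s5} we discuss the Planck mass selected by the stationary solutions. Section~\ref{s6} contains our conclusions.

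\section{\label{s2}Diffusion in Brans--Dicke inflation}

We consider the theory of Ref.~\cite{GBL},
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac{M^2}{16\pi}R-\frac12(\partial\phi)^2-\frac12(\partial\sigma)^2-V\right],
\qquad V=\frac{m^2}{2}\sigma^2+\frac\lambda4\sigma^4 ,
\end{equation}
with $m>0$ and $\lambda\ge0$. The Planck mass $M$ is given by
\begin{equation}
M^2=\frac{2\pi}{\omega}\varrho^2,\qquad \varrho^2=\phi^2+\mu\sigma^2,\qquad \mu=-4\omega\xi\ge0 .
\end{equation}
We write $x=(\sigma,\phi)$, $r=|x|$, $v=V/M^4$ and $z=\sigma^2/\varrho^2$. The slow-roll equations of Ref.~\cite{GBL} then read
\begin{equation}
H^2=\frac{8\pi}{3}\,vM^2,\qquad \dot x=-\frac{HM^2}{8\pi}\nabla\ln v ,
\end{equation}
and each field jumps by $H/2\pi$ per $e$-fold.

A time variable $\tau$ is specified by the function $h=d\ln a/d\tau$, so that synchronous time corresponds to $h=H$. The distribution obeys \cite{GBLL,WV}
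\begin{equation}\label{FP}
\partial_\tau P_p=\nabla\cdot\Big[D^{1-\beta}\nabla(D^\beta P_p)-b\,P_p\Big]+3hP_p,
\end{equation}
\begin{equation}
D=\frac{hH^2}{8\pi^2},\qquad b=-\frac{hM^2}{8\pi}\nabla\ln v .
\end{equation}
The factor ordering $\beta\in[0,1]$ is arbitrary; $\beta=1/2$ is the Stratonovich and $\beta=1$ the It\^o prescription. We solve Eq.~(\ref{FP}) in the region
\begin{equation}
\Omega=\{\sigma>0,\ v<1,\ z>z_e\}
\end{equation}
with absorbing boundaries. Here $v=1$ is the Planck boundary and $z=z_e$ is the end of inflation. We take $z_e=1/3\omega$ as in Ref.~\cite{GBL}, but the coefficient plays no role. If $\Omega$ has two components, related by $\phi\to-\phi$, we keep the one with $\phi>0$. The initial distribution is bounded, nonnegative and nonzero, with compact support in $\Omega$.

In $\Omega$ the field $\sigma$ is bounded away from zero and comparable with $r$. In every case considered below $h$ is bounded. It follows that $D=O(r^2)$ and that the drift is $O(r)$.

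We measure volume with the density $M^pP_p$, where $p\ge0$. The value $p=0$ gives the Jordan-frame volume, and $p=3$ gives the volume in Planck units, i.e.\ in the Einstein frame. We call the distribution \emph{stationary} if this density, normalized to one, converges exponentially fast in $L^1$ to a limit independent of the initial data. We say that it \emph{runs away} if the fraction of volume in every bounded set tends to zero exponentially fast.

\subsection{Criteria for stationarity and runaway}

Since $b=D\nabla(3/8v)$, the adjoint of the operator in Eq.~(\ref{FP}) is
\begin{equation}\label{A}
\A f=\frac1w\nabla\cdot(wD\nabla f)+3hf,\qquad w=D^{-\beta}e^{3/8v}.
\end{equation}
With Dirichlet conditions it is self-adjoint in $L^2(w)$, and $P_p(\tau)=w\,e^{\tau\A}(P_p(0)/w)$. The semigroup $e^{\tau\A}$ has a positive kernel and is given by the Feynman--Kac formula for the diffusion killed at the boundary. The top of its spectrum is
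\begin{equation}\label{Ray}
\Lambda_1=\sup_{f\in C_c^\infty(\Omega)}\frac{\int(3hf^2-D|\nabla f|^2)\,w}{\int f^2w}.
\end{equation}
The volume in any bounded set is $O(e^{\Lambda_1\tau})$, by the Cauchy--Schwarz inequality. The total volume may grow faster.

\begin{lemma}\label{crit}
Let $W>0$ be a $C^2$ function on $\Omega$.

(i) If $\A W\le\Lambda'W$, then $\Lambda_1\le\Lambda'$.

(ii) Suppose that $W/M^p$ is bounded below by a positive constant, and that
$\A W\le(\Lambda'+q\,1_K)W$, where $\Lambda'<\Lambda_1$, $q>0$, and $K$ is a bounded set on which $W$ is bounded. Then the distribution is stationary, with $e^{-\Lambda_1\tau}P_p\to{\rm const}\cdot\pi_1$, and
\begin{equation}\label{tail}
\int_\Omega W\pi_1\le\frac{q}{\Lambda_1-\Lambda'}\int_KW\pi_1 .
\end{equation}

(iii) Let $f$ be positive and $C^2$ in an open set $Q\subset\Omega$, and let it vanish continuously on $\partial Q$. If $f\le CM^p$ and $\A f\ge\Lambda''f$ in $Q$, with $\Lambda''>\Lambda_1$, then the distribution runs away. The fraction of volume in a bounded set is $O(e^{-(\Lambda''-\Lambda_1)\tau})$.
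\end{lemma}

\begin{proof}
Part (i) follows from the identity
\[
\int f\A f\,w=\int\frac{\A W}{W}f^2w-\int DW^2|\nabla(f/W)|^2w .
\]

For (ii), put $\tilde\A=\A-q1_K$. The same identity gives $\tilde\A\le\Lambda'$, and It\^o's formula gives $e^{\tau\tilde\A}W\le e^{\Lambda'\tau}W$. By Rellich's theorem $1_K$ is a relatively compact perturbation in the sense of forms, so the spectrum of $\A$ above $\Lambda'$ is discrete. Since $\Omega$ is connected, $\Lambda_1$ is a simple eigenvalue with a positive eigenfunction, which we call $\pi_1/w$. Hence $e^{-\Lambda_1\tau}P_p\to c\pi_1$, with $c>0$, exponentially fast in $L^1$ on bounded sets.

Write $\|F\|=\int W|F|$. By Duhamel's formula, a solution $F$ of Eq.~(\ref{FP}) satisfies
\[
\|F(\tau)\|\le e^{\Lambda'\tau}\|F(0)\|+q\int_0^\tau e^{\Lambda'(\tau-\tau')}\|1_KF(\tau')\|\,d\tau' .
\]
Taking $F=P_p$ and using Fatou's lemma, we obtain (\ref{tail}). Taking $F=P_p-ce^{\Lambda_1\tau}\pi_1$, we then obtain exponential convergence in the norm $\|\cdot\|$.

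For (iii), extend $f$ by zero and apply It\^o's formula to the diffusion stopped on leaving $Q$. Its coefficients grow at most linearly, so all moments of the maximum of $r$ over a finite time are finite. This gives $e^{\tau\A}f\ge e^{\Lambda''\tau}f$. Since $P_p>0$ at positive times, $\int M^pP_p\ge c\,e^{\Lambda''\tau}$ for $\tau\ge1$.
\end{proof}

\section{\label{s3}Runaway solutions in synchronous time}

Let us begin with the massive curvature-coupled inflaton, $\lambda=0$ and $\xi<0$, and take $h=H$. With $s=\mu z\in(0,1]$ we have
\begin{equation}\label{massive}
H=H_0\sqrt s,\qquad H_0^2=\frac{m^2}{6|\xi|},\qquad
b=\frac H\omega\left(\frac{\mu\sigma^2-\phi^2}{2\sigma},\ \phi\right).
\end{equation}
The Hubble rate is maximal on the whole axis $\phi=0$, and the classical motion along this axis is outwards, $\dot\sigma=2|\xi|H_0\sigma$. A domain can therefore leave the region of large quantum jumps and continue to expand at the maximal rate. This is why the boundedness of that region does not imply stationarity.

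\begin{theorem}\label{T1}
Let $\lambda=0$, $-1/9\le\xi<0$ and $\omega\ge5$. In synchronous time the distribution runs away for every $p\ge0$. The fraction of volume in any bounded set is $O(e^{-(2|\xi|-\eta)H_0t})$ for every $\eta>0$.
\end{theorem}

\begin{proof}
We first bound $\Lambda_1$. For $W=e^{-3/8v}$, Eq.~(\ref{A}) gives
$\A W/W=3H-\nabla\cdot b+\beta\,b\cdot\nabla\ln D$. From (\ref{massive}),
\[
\omega\,\nabla\cdot\frac bH=1+\frac{\mu}{2s},\qquad
\omega\,\frac bH\cdot\nabla\ln H=(1-s)\Big(\mu-1-\frac\mu{2s}\Big).
\]
Since $D\propto H^3$, we find
\begin{align}
\frac{\A W}{W}&=H_0\sqrt s\left\{c_0-\frac{1-s}{\omega}\Big[\frac{3\beta\mu}{2s}+(1-3\beta)(\mu-1)\Big]\right\}\nonumber\\
&\le H_0\sqrt s\,\big[c_0+c_1(1-s)\big],
\end{align}
where $c_0=3-1/\omega-2|\xi|$ and $c_1=2(1+\mu)/\omega$. Our assumptions give $2c_1\le c_0$, so the last expression is at most $H_0c_0$. By Lemma~\ref{crit}(i),
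\begin{equation}\label{L1}
\Lambda_1\le\Big(3-\frac1\omega-2|\xi|\Big)H_0 .
\end{equation}

We now show that the total volume grows faster. Put $D_0=H_0^3/8\pi^2$ and $\nu_1=H_0/\omega$, and fix a small $\delta>0$. Let $g_0(\phi)=e^{-u\phi^2/2}$ with $u=(\nu_1+\delta)/D_0$, and let $g=g_0-g_0(\phi_1)$. Then
\begin{equation}\label{g}
D_0g''+\nu_1\phi g'+(\nu_1+2\delta)g=\delta(1+u\phi^2)g_0-(\nu_1+2\delta)g_0(\phi_1).
\end{equation}
The minimum of $(1+u\phi^2)g_0$ on $[0,\phi_1]$ is attained at an endpoint. For large $\phi_1$ the right-hand side of (\ref{g}) is therefore strictly positive on the closed interval $|\phi|\le\phi_1$.

Fix such a $\phi_1$ and consider the strip $Q=\{\sigma>R,\ |\phi|<\phi_1\}$, which lies in $\Omega$ for large $R$. Let $B=b+(1-\beta)\nabla D$ be the drift in $\A$. For $f=g(\phi)(1-R/\sigma)$,
\[
\A f=\Big(1-\frac R\sigma\Big)\big(Dg''+B_\phi g'+3Hg\big)+\frac{Rg}{\sigma^2}\Big(B_\sigma-\frac{2D}{\sigma}\Big).
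\]
In $Q$ the quantities $D$, $B_\phi$ and $H$ differ from $D_0$, $\nu_1\phi$ and $H_0$ by $O(R^{-2})$, while $B_\sigma=2|\xi|H_0\sigma\,(1+O(R^{-2}))$. For large $R$ the last term is positive, and (\ref{g}) gives
\[
\A f\ge(3H_0-H_0/\omega-2\delta)f .
\]
The function $f$ is bounded, so the theorem follows from (\ref{L1}) and Lemma~\ref{crit}(iii).
\end{proof}

The quadratic potential is a borderline case. Suppose that $V>0$ is modified at large $\sigma$ so that $V/\sigma^2\to0$. Then $H^2\le V/3|\xi|\sigma^2\to0$, and Lemma~\ref{crit}(ii) with $W=1$ shows that $P_p$ is stationary whenever $\Lambda_1>0$, i.e.\ whenever the volume in a bounded region grows exponentially. A positive quartic term acts in the opposite direction.

\section{\label{s4}Time in Planck units}

Synchronous time compares expansion rates in different domains using one fixed unit of mass. This favors a large Planck mass even at a fixed value of $V/M^4$. We now use the local Planck mass as the unit, and consider the clocks
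\begin{equation}\label{clock}
h=\Big(\frac HM\Big)^\alpha=\Big(\frac{8\pi v}{3}\Big)^{\alpha/2},\qquad \alpha>0 .
\end{equation}
For $\alpha=1$ we have $d\tau=M\,dt$, which is the proper time of the Einstein frame. The rate $h$ now takes the same value $h_P=(8\pi/3)^{\alpha/2}$ all along the Planck boundary. Different parts of the boundary compete only through the rate at which they lose volume.

\subsection{Self-coupled inflaton and the phase diagram}

We introduce
\begin{equation}
\e=\frac1\omega,\qquad k=\frac{\omega\sqrt\lambda}{4\pi},
\end{equation}
and choose the unit of mass so that $m\omega=\sqrt8\,\pi$. Then
\begin{equation}\label{v}
v=\frac{\sigma^2+k^2\sigma^4}{\varrho^4}=z^2\big(\sigma^{-2}+k^2\big),
\end{equation}
and the operator (\ref{A}) becomes
\begin{equation}\label{scal}
\A=3h_P-U+\e\LL,\qquad U=3(h_P-h),\qquad \LL=\hat D\nabla^2+\hat B\cdot\nabla,
\end{equation}
\[
\hat D=\tfrac23hv\varrho^2,\qquad \hat B=(1-\beta)\nabla\hat D-\tfrac14h\varrho^2\nabla\ln v .
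\]
At fixed $\mu$ and $k$, neither $U$ nor $\LL$ depends on $\omega$. The limit $\omega\to\infty$ is thus a semiclassical limit, with a potential $U\ge0$ which vanishes on the Planck boundary.

The slow-roll parameter $M^2|\nabla\ln v|^2/16\pi$ equals $E/2\omega$, where
\begin{equation}\label{E}
E(z,v)=\frac{\varrho^2}{4}|\nabla\ln v|^2=4(1-\mu z)+\frac{(1+y-2\mu z)^2}{z},\qquad
y=\frac{k^2\sigma^2}{1+k^2\sigma^2}=\frac{k^2z^2}{v}.
\end{equation}
Let $E(z)=E(z,1)$. There are two possible shapes of the Planck boundary.

If $k<\mu$, the boundary is bounded and is parametrized by $0<z\le1/\mu$ and the sign of $\phi$. Since $E\to\infty$ as $z\to0$, the minimum of $E$ is attained at finite values of the fields.

If $k>\mu$, the boundary is parametrized by $0<z<1/k$, and $z\to1/k$ corresponds to $\sigma\to\infty$. Direct differentiation gives
\begin{equation}\label{conv}
E''(z)=\frac2{z^3}+6k^4z-8\mu k^2\ge8k^2(k-\mu)>0,\qquad
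E'(1/k)=4\big[(k-\mu)^2-\mu\big].
\end{equation}
Here we used the inequality of arithmetic and geometric means, $2z^{-3}+3\cdot2k^4z\ge8k^3$. Thus $E$ has a unique minimum at finite $\sigma$ if $k>\mu+\sqrt\mu$. If $\mu<k<\mu+\sqrt\mu$, it decreases all the way to infinity.

We denote the minimum of $E$ on the Planck boundary by $E_*$, and the set where it is attained by $\Sigma$. Let $-a_1\simeq-2.338$ be the first zero of the Airy function.

\begin{theorem}\label{T2}
Fix $\alpha>0$, $\beta\in[0,1]$ and $\mu,k\ge0$, and use the clock (\ref{clock}).

(a) Let $k<\mu$ or $k>\mu+\sqrt\mu$. For each $p\ge0$ the distribution is stationary for all sufficiently large $\omega$. As $\omega\to\infty$,
\begin{equation}\label{rate}
\Lambda_1=h_P\left[3-a_1\Big(\frac{6\alpha^2E_*}{\omega}\Big)^{1/3}+o(\omega^{-1/3})\right],
\end{equation}
and the fraction of volume in any fixed neighborhood of $\Sigma$ tends to one.

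(b) Let $\mu<k<\mu+\sqrt\mu$. For all sufficiently large $\omega$ the distribution of the Einstein-frame volume ($p=3$) runs away.
\end{theorem}

In terms of the original couplings, the runaway window is
\begin{equation}\label{window}
16\pi|\xi|<\sqrt\lambda<16\pi|\xi|+8\pi\sqrt{|\xi|/\omega}\, .
\end{equation}

We collect some estimates before giving the proof. Constants will be independent of $\e$ unless we say otherwise, and $f\asymp g$ means that $f/g$ lies between two positive constants. Put
\begin{equation}
\Gamma(f,g)=\hat D\,\nabla f\cdot\nabla g,\qquad \Gamma(f)=\Gamma(f,f),\qquad
\gamma=\Gamma(U)=6\alpha^2vh^3E .
\end{equation}
In the region $\sigma>0$, $v\le1$ we have $\varrho^2\ge\max(\mu,k)\,\sigma^2$. Derivatives of $\ln v$ and $\ln\varrho$ of order $j\ge1$ are therefore $O(\sigma^{-j})$. Moreover,
\[
\varrho^2|\nabla\ln\varrho|^2\le\max(1,\mu),\qquad
\varrho^2\nabla\ln\varrho\cdot\nabla\ln v=2\mu(1+y)-4\varrho^2|\nabla\ln\varrho|^2 ,
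\]
which gives
\begin{equation}\label{rho}
|\LL\varrho^p|\le Ch\varrho^p,\qquad \Gamma(\varrho^p)\le C\varrho^{2p}.
\end{equation}

Let $\CC=\{v_0\le v\le1\}=\{0\le U\le U_0\}$ be a thin layer along the Planck boundary, with $v_0$ independent of $\e$ and $k^2/\mu^2\notin[v_0,1]$. By (\ref{E}), $zE$ is continuous on the compact closure of the range of $(z,v)$ in $\CC$. It could vanish only for $\mu z=y=1$, which would require $v=k^2/\mu^2$. Hence
\begin{equation}\label{layer}
\gamma\asymp1/z,\qquad |\nabla U|\asymp1/\sigma,\qquad |\LL U|\le C\gamma\qquad\text{in }\CC .
\end{equation}
None of these estimates involves $z_e$.

\subsection{Stationary solutions}

Near a boundary point the operator $U-\e\LL$ looks like $U-\e\gamma\,\partial_U^2$, whose lowest eigenvalue is $a_1(\e\gamma)^{1/3}$. The next lemma turns this observation into a bound valid everywhere.

\begin{lemma}\label{bar}
Let $0<\eta<1$ and $L>0$. Define $\vartheta=\min\{L,(a_1-\eta)\gamma^{1/3}\}$ in $\CC$ and $\vartheta=L$ elsewhere. Let $\Phi=\varrho^p\Phi_0$, where $\Phi_0\ge1$ is smooth and is constant outside a compact subset of $\{\sigma>0\}$. For small $\e$ there is a $C^2$ function $W$ with
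\begin{equation}\label{barrier}
c_-\Phi\le W\le2\Phi,\qquad (U-\e\LL)W\ge\big(\e^{1/3}\vartheta-C\e^{2/3}\big)W .
\end{equation}
The constant $c_->0$ depends only on $\eta$.
\end{lemma}

\begin{proof}
We need two profiles on $Z\ge0$, both constant at large $Z$. The first is
\[
\Psi_1(Z)=\chi_1(Z)\,\Ai(Z-a_1+\eta/2)+c_- ,
\]
where the smooth cutoff $\chi_1$ falls from $1$ to $0$ on a distant interval of unit length. We have
\[
Z\Psi_1-\Psi_1''-(a_1-\eta)\Psi_1=\tfrac\eta2\chi_1\Ai+(Z-a_1+\eta)c_--2\chi_1'\Ai'-\chi_1''\Ai .
\]
Choose $c_-<1$ so that $\eta\Ai/2\ge a_1c_-$ on $[0,a_1]$. Then place the cutoff so far out that the last two terms are together smaller than $\eta c_-$ in absolute value. This gives
\begin{equation}\label{P1}
Z\Psi_1-\Psi_1''\ge(a_1-\eta)\Psi_1 .
\end{equation}
The second profile, needed where $\gamma$ is large, is $\Psi_2(Z)=2-(1-Z/2L)_+^3$. It is concave, $|\Psi_2'|\le L|\Psi_2''|$, and $|\Psi_2''|\ge3/4L^2$ for $Z\le L$. Considering $Z\le L$ and $Z\ge L$ separately, we get
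\begin{equation}\label{P2}
Z\Psi_2+\tfrac12\gamma|\Psi_2''|\ge L\Psi_2\qquad\text{if }\gamma\ge6L^3 .
\end{equation}

By (\ref{layer}) there is $z_0>0$ such that $\gamma\ge6L^3$ in the part $z\le2z_0$ of $\CC$. Let $\chi(z)$ be a smooth cutoff, equal to $0$ for $z\le z_0$ and to $1$ for $z\ge2z_0$. Set
\[
W=\Phi\big[\chi\Psi_1(Z_1)+(1-\chi)\Psi_2(Z_2)\big],\qquad Z_1=\frac{U}{(\e\gamma)^{1/3}},\qquad Z_2=\frac{U}{\e^{1/3}} .
\]
For small $\e$ both profiles reach their constant values inside $\CC$, and we extend them by these constants. By (\ref{rho}), $\LL\Phi=O(\Phi)$ and $\Gamma(\Phi)=O(\Phi^2)$. The quantities $\LL\chi$ and $\Gamma(\chi)$ are bounded, because $\varrho\asymp\sigma$ where $\chi$ varies. Outside $\CC$ the bound (\ref{barrier}) therefore follows from $U\ge U_0$.

In the part $z\ge z_0$ of $\CC$ we have $\gamma\asymp1$, and $\LL$ and $\Gamma$ applied to $U$ and $\gamma$ give bounded functions. Where $\Psi_1$ varies, $Z_1$ is bounded. There $\Gamma(Z_1)=\gamma^{1/3}\e^{-2/3}+O(\e^{-1/3})$ and $\LL Z_1=O(\e^{-1/3})$, so that
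\[
(U-\e\LL)(\Phi\chi\Psi_1)=\Phi\chi\,(\e\gamma)^{1/3}(Z_1\Psi_1-\Psi_1'')+O(\e^{2/3})\Phi .
\]
For the second term, (\ref{layer}) gives
\[
(U-\e\LL)\big(\Phi(1-\chi)\Psi_2\big)=\Phi(1-\chi)\Big[\e^{1/3}\big(Z_2\Psi_2+\gamma|\Psi_2''|\big)+O(\e^{2/3})\gamma|\Psi_2'|\Big]+O(\e^{2/3})\Phi .
\]
The error proportional to $\gamma|\Psi_2'|$ is absorbed by half of the term $\gamma|\Psi_2''|$. Adding the two expressions and using (\ref{P1}) and (\ref{P2}), we obtain (\ref{barrier}).
\end{proof}

We can now prove part (a) of Theorem~\ref{T2}. Write $\Lambda_1=3h_P-e_1$. By (\ref{Ray}),
\begin{equation}\label{e1}
e_1=\inf_f\frac{\int\big(\e\Gamma(f)+Uf^2\big)w}{\int f^2w}.
\end{equation}
Put $\gamma_*=6\alpha^2h_P^3E_*$ and $e_*=a_1\gamma_*^{1/3}$. As a trial function take $\Ai\big(U/(\e\gamma_*)^{1/3}-a_1\big)$, multiplied by a smooth cutoff supported near a point of $\Sigma$. It vanishes on the Planck boundary. Rescaling $U$, letting $\e\to0$ and then shrinking the support, we find
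\[
\limsup_{\e\to0}\ \e^{-1/3}e_1\le e_* .
\]
Conversely, Lemmas~\ref{bar} and \ref{crit}(i) give $\liminf\e^{-1/3}e_1\ge\inf\vartheta$. This infimum tends to $e_*$ as $\eta\to0$, $L\to\infty$ and $v_0\to1$. This proves (\ref{rate}).

Let $\NN$ and $\NN'$ be small neighborhoods of $\Sigma$, with $\overline\NN\subset\NN'$. In case (a) the function $E$ stays away from $E_*$ on the Planck boundary outside $\NN$, including its end at infinity if there is one. We can therefore choose $v_0$, $\eta$, $L$ and $\delta>0$ so that $\vartheta\ge e_*+3\delta$ outside $\NN$. For small $\e$, Eq.~(\ref{barrier}) gives
\[
\A W\le(\Lambda'+q1_\NN)W,\qquad q=\e^{1/3}(e_*+2\delta),\qquad \Lambda'=3h_P-q ,
\]
while $\Lambda_1-\Lambda'\ge\delta\e^{1/3}$ by (\ref{rate}). Lemma~\ref{crit}(ii) now shows that the distribution is stationary.

Finally, take $\Phi_0=1$ on $\NN$ and $\Phi_0=n$ outside $\NN'$. For $\e$ small enough, depending on $n$, Eq.~(\ref{tail}) gives
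\[
\int_{\Omega\setminus\NN'}\varrho^p\pi_1\le\frac{2(e_*+2\delta)}{n\,c_-\delta}\int_\NN\varrho^p\pi_1 .
\]
Since $n$ is arbitrary, the fraction of volume outside $\NN'$ tends to zero. This completes the proof of (a).

\subsection{The runaway window}

Now let $\mu<k<\mu+\sqrt\mu$. The leading order $\e^{1/3}$ is not sufficient here, since the local and the total volume have the same growth rate at that order. We will separate them at order $\e$.

Choose $v_0$ so that $k/\sqrt{v_0}<\mu+\sqrt\mu$. The function $E(z,v)$ is obtained from $E(z)$ by the substitution $k\to k/\sqrt v$. By (\ref{conv}), on each level of $v$ in $\CC$ it is convex in $z$ and has a strictly negative slope at $z=\sqrt v/k$. Hence
\begin{equation}\label{gap}
\gamma\ge\gamma_\infty(U)+c\,(1-y),\qquad 1-y=\frac1{1+k^2\sigma^2},
\end{equation}
with $c>0$. The subscript $\infty$ denotes the limit $\sigma\to\infty$ at fixed $U$.

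Consider the vector field $Y=\nabla U/|\nabla U|^2$ and put $\kappa=w^{-1}\nabla\cdot(wY)$. By (\ref{layer}) and the bounds on the derivatives of $\ln v$ and $\ln\varrho$, we have $|Y|\le C\sigma$ and $|\kappa|\le C$ in $\CC$. At large $\sigma$, $\kappa$ is a smooth function of $U$ and $y$, up to $y=1$. Therefore
\begin{equation}\label{kappa}
|\kappa-\kappa_\infty(U)|\le C(1-y)\qquad\text{in }\CC .
\end{equation}

\paragraph{The problem at infinity.}
Define $J_\infty(U)$ by $(\ln J_\infty)'=\kappa_\infty$, and consider the quotient
\begin{equation}\label{1d}
\frac{\int_0^{U_0}(\e\gamma_\infty\psi'^2+U\psi^2)J_\infty\,dU}{\int_0^{U_0}\psi^2J_\infty\,dU},\qquad \psi(0)=0 .
\end{equation}
Let $e_N(\e)$ be its minimum, and let $e_D(\e)$ be its minimum under the additional condition $\psi(U_0)=0$. The Airy trial function and the barrier $\Psi_1$, both in the variable $U/(\e\gamma_\infty(0))^{1/3}$, show as before that $e_D=a_1(\e\gamma_\infty(0))^{1/3}(1+o(1))$.

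The minimizer for $e_N$ has at most a fraction $2e_N/U_0$ of its squared norm in $U>U_0/2$. Multiplying it by a cutoff which varies only there raises the quotient by at most $C\e$ times this fraction. Thus
\begin{equation}\label{ND}
e_N\le e_D\le e_N+C\e^{4/3}.
\end{equation}
Also, $e_N(\e)$ is concave, being an infimum of affine functions of $\e$. For $0\le\theta\le1$ and small $\e$ this gives
\begin{equation}\label{concave}
e_N\big((1+\theta)\e\big)-e_N(\e)\ge\theta\big[e_N(2\e)-e_N(\e)\big]\ge c\,\theta\,\e^{1/3}.
\end{equation}

\paragraph{Growth of the local volume.}
The integral curves of $Y$ foliate $\CC$, each being parametrized by $U\in[0,U_0]$. The measure $w\,d^2x$ induces on each curve a weight $J\,dU$ with $(\ln J)'=\kappa$, and $\Gamma(f)\ge\gamma\,(Yf)^2$.

Since $|Y|\le C\sigma$, the quantity $1-y$ changes by a bounded factor along a curve. By (\ref{gap}) and (\ref{kappa}) we can therefore assign to each curve a number $\theta\in(0,1]$, proportional to $1-y$ at its starting point, such that on this curve
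\[
\gamma\ge(1+2\theta)\gamma_\infty,\qquad |\kappa-\kappa_\infty|\le C\theta .
\]
Let $f$ be a trial function in (\ref{e1}), extended by zero, and put $\psi=f\sqrt{J/J_\infty}$ on the curve. Using the inequality $(1+2\theta)(u_1-u_2)^2\ge(1+\theta)u_1^2-9u_2^2/\theta$, we find
\[
\gamma J(Yf)^2=\gamma J_\infty\Big(\psi'-\tfrac12(\kappa-\kappa_\infty)\psi\Big)^2
\ge J_\infty\big[(1+\theta)\gamma_\infty\psi'^2-C\theta\psi^2\big].
\]
The quotient on this curve is thus at least $e_N((1+\theta)\e)-C\theta\e$. By (\ref{concave}) this is at least $e_N(\e)$ for small $\e$, uniformly in $\theta$. Outside $\CC$ we have $U\ge U_0>e_N$. Hence $e_1\ge e_N$, and (\ref{ND}) gives
\begin{equation}\label{loc}
\Lambda_1\le3h_P-e_D+C\e^{4/3}.
\end{equation}

\paragraph{Growth of the total volume.}
At large $r$ we use the coordinates $U$ and $\ell=\ln r$ in $\CC$. For $y=1$ the function $v$ depends only on the polar angle, and $\hat D$ is $r^2$ times a function of the angle. Since $1-y=O(r^{-2})$,
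\begin{equation}\label{far}
\LL=\LL_\infty+\nu(U)\big[\partial_\ell^2+2(1-\beta)\partial_\ell\big]+O(r^{-2}),\qquad
\LL_\infty=J_\infty^{-1}\partial_U\,J_\infty\gamma_\infty\,\partial_U .
\end{equation}
Here $\nu=\lim\hat D/r^2\ge\nu_0>0$. The remainder consists of first and second derivatives with coefficients $O(r^{-2})$.

Fix a small $\e$. Let $\psi>0$ be the minimizer for $e_D$, so that $\e\LL_\infty\psi=(U-e_D)\psi$. In $Q=\{0<U<U_0,\ r>R\}$ we take
\[
f=\psi^{1+\eta}X,\qquad X=(r-R)^3,\qquad \eta=\e\nu_0/e_D .
\]
The function $X$ satisfies $0\le X_\ell\le X_{\ell\ell}$, $\ X_{\ell\ell}\ge9X$ and $X_\ell^2\le\frac32XX_{\ell\ell}$. Without the remainder in (\ref{far}), $\A f$ is at least
\[
\big[3h_P-(1+\eta)e_D\big]f+\e\eta\gamma_\infty\psi^{\eta-1}\psi'^2X+\e\nu_0\psi^{1+\eta}X_{\ell\ell}.
\]
The equation for $\psi$, the inequalities for $X$ and the Cauchy--Schwarz inequality bound the remainder by
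\[
C_\e R^{-2}\big(\psi^{\eta-1}\psi'^2X+\psi^{1+\eta}X_{\ell\ell}\big).
\]
For large $R$, depending on $\e$, it is at most one ninth of the sum of the last two terms above. Therefore
\begin{equation}
\A f\ge\big(3h_P-e_D+7\e\nu_0\big)f .
\end{equation}
For small $\e$ this rate exceeds the bound (\ref{loc}). Since $Q\subset\Omega$ and $f\le CM^3$, Lemma~\ref{crit}(iii) applies. This proves part (b) of Theorem~\ref{T2}. \qed

\section{\label{s5}The value of the Planck mass}

Let $z_*$ be a minimum of $E(z)$. Restoring units in (\ref{v}), we find the Planck mass at the corresponding point of $\Sigma$,
\begin{equation}\label{M}
M_*^2=\frac{m^2\omega}{4\pi}\,\frac{z_*}{1-k^2z_*^2}.
\end{equation}
It diverges as $k$ approaches $\mu+\sqrt\mu$ from above, since then $z_*\to1/k$.

For the massive curvature-coupled inflaton, $k=0$, we have $E=4-4\mu+1/z+4\mu(\mu-1)z$. If $\mu\le4/3$, the minimum lies on the axis $\phi=0$, and $M_*^2=m^2/16\pi|\xi|$. If $\mu>4/3$, there are two symmetric minima, with $z_*^{-2}=4\mu(\mu-1)$.

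For a minimally coupled inflaton, $\mu=0$, the window (\ref{window}) is empty and every $k>0$ gives a stationary distribution. Here $E=4+(1+k^2z^2)^2/z$ is smallest at $k^2z^2=1/3$, which gives
\begin{equation}
\sigma_*^2=\frac{m^2}{\lambda},\qquad M_*=\Big(\frac{3}{4\lambda}\Big)^{1/4}m,\qquad E_*=4+\frac{16k}{3\sqrt3}.
\end{equation}
Thus the ordinary Brans--Dicke theory with a mass and a self-coupling needs no cutoff at large fields, provided that time is measured in Planck units.

Stability under a small self-coupling does not require the limit $\omega\to\infty$. Fix any $\omega$ and $\xi<0$ for which $\Lambda_1>0$ at $\lambda=0$, with the clock (\ref{clock}). The quotient (\ref{Ray}) for a fixed trial function is continuous in $\lambda$, so $\Lambda_1$ stays above a positive constant for small $\lambda$. On the other hand, (\ref{v}) gives $\limsup v\le k^2/\mu^2$ as $\sigma\to\infty$. By (\ref{rho}), whose constant does not depend on $k$, we have $\A\varrho^p\le(3+C\e)h\varrho^p$. For small $\lambda$ this is less than $\frac12\Lambda_1\varrho^p$ outside a bounded set. By Lemma~\ref{crit}(ii) the distribution is stationary in a whole interval $0\le\lambda<\lambda_0$.

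Whenever the distribution is stationary for one of these clocks, so is the distribution of the Planck mass at the end of inflation. Indeed, consider the volume which crosses $z=z_e$ between $\tau$ and $\tau+1$ with $M$ in a given set. By the Feynman--Kac formula it equals $\int P_p(\tau)F$, where $F$ does not depend on $\tau$, and (\ref{rho}) gives $0\le F\le CM^p$. After multiplication by $e^{-\Lambda_1\tau}$ it therefore converges. We have not located the maximum of this distribution. It need not lie on the classical trajectory from $\Sigma$, because different trajectories take different times to reach the end of inflation.

\section{\label{s6}Conclusions}

A negative curvature coupling of a massive inflaton does not stop the runaway in synchronous time. It does so when time is measured in local Planck units, and the resulting stationary solutions survive a self-coupling of the inflaton. At large $\omega$ the outcome is decided by one simple property of the model: whether the slow-roll parameter on the Planck boundary has its minimum at finite fields or at infinity. The second possibility is realized in the window (\ref{window}).

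These statements concern the slow-roll equation (\ref{FP}) with absorbing boundaries. We have not estimated how large $\omega$ must be in Theorem~\ref{T2}, and we have not treated the two endpoints of the window or the scale-factor time $\alpha=0$. The runaway inside the window was proved for the Einstein-frame volume, whereas stationarity holds for both frames.

Our results do not select a measure for eternal inflation, and the clocks (\ref{clock}) share the familiar preference of proper-time measures for young regions, see e.g.\ Ref.~\cite{SOL}. They do show that, within this family, the phase boundaries and the limiting position of the stationary peak are independent of the clock and of the factor ordering.

\begin{thebibliography}{99}
\bibitem{LLM} A.D. Linde, D.A. Linde and A. Mezhlumian, Phys. Rev. {\bf D49}, 1783 (1994).
\bibitem{Ext} A.D. Linde, Phys. Lett. {\bf B238}, 160 (1990).
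\bibitem{GBLL} J. Garc\'{\i}a-Bellido, A.D. Linde and D.A. Linde, Phys. Rev. {\bf D50}, 730 (1994).
\bibitem{JGB} J. Garc\'{\i}a-Bellido, Nucl. Phys. {\bf B423}, 221 (1994).
\bibitem{GBL} J. Garc\'{\i}a-Bellido and A.D. Linde, ``Stationary solutions in Brans--Dicke stochastic inflationary cosmology,'' gr-qc/9504022.
\bibitem{GBW} J. Garc\'{\i}a-Bellido and D. Wands, ``General relativity as an attractor in scalar--tensor stochastic inflation,'' gr-qc/9503049.
\bibitem{Sus} M. Susperregi, ``How typical is General Relativity in Brans--Dicke chaotic inflation?,'' gr-qc/9712031.
\bibitem{CV} N. Champagnat and D. Villemonais, ``General criteria for the study of quasi-stationarity,'' arXiv:1712.08092.
\bibitem{BCGM} V. Bansaye, B. Cloez, P. Gabriel and A. Marguet, ``A non-conservative Harris ergodic theorem,'' arXiv:1903.03946.
\bibitem{Pinsky} R.G. Pinsky, {\it Positive Harmonic Functions and Diffusion} (Cambridge U.P., 1995).
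\bibitem{SOL} G.F. Giudice, M. McCullough and T. You, ``Self-organised localisation,'' arXiv:2105.08617.
\bibitem{Kachmar} A. Kachmar, ``On the ground state energy for a magnetic Schr\"odinger operator and the effect of the De Gennes boundary condition,'' math-ph/0601057.
\bibitem{WV} S. Winitzki and A. Vilenkin, Phys. Rev. {\bf D53}, 4298 (1996).
\end{thebibliography}

\end{document}
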